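\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\let\impl\supset
\newcommand{\G}{\mathbf{G}^{\mathrm{qp}}}
\newcommand{\QG}{\mathsf{QG}}
\newcommand{\QR}{\mathsf{QG}_{\mathbb R}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\val}[1]{\|#1\|}

\title{Finitely Axiomatizable\\ Quantified Propositional G\"odel Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The truth-value sets whose quantified propositional G\"odel logic is
finitely axiomatizable are determined: they are exactly the sets which are
ultimately periodic in a transfinite sense. All these logics are
PSPACE-complete. The intersection of all quantified propositional G\"odel
logics is axiomatized and proved decidable. Recursive axiomatizability, by
contrast, does not imply decidability: every r.e.\ Turing degree contains a
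recursively axiomatizable quantified propositional G\"odel logic.
\end{abstract}

\section{Introduction}

The many-valued logics of G\"odel~\cite{goedel} and Dummett~\cite{dummett}
take their truth values from a closed set $V$ with
$\{0,1\}\subseteq V\subseteq[0,1]$. Without quantifiers, all infinite sets
$V$ have the same tautologies. With quantifiers the order type of $V$
matters, and one asks which sets yield axiomatizable logics. For first-order
quantifiers this was answered by Baaz, Preining and Zach~\cite{BPZ}.

For the logics $\G_V$ with quantifiers over propositions, earlier work has
concentrated on particular sets. Baaz and Veith~\cite{BV} showed that there
are uncountably many such logics, and gave an axiomatization and a decision
procedure for $V=[0,1]$. Baaz, Ciabattoni and Zach~\cite{BCZ} treated
$V_\uparrow=\{1-1/n:n\ge1\}\cup\{1\}$. They proved that its logic is
decidable, admits quantifier elimination with one extra connective, is the
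intersection of the finite-valued logics, and is obtained by adding six
axioms to a basic calculus, called $\QG$ below. For
$V_\downarrow=\{0\}\cup\{1/n:n\ge1\}$, decidability is contained in Zach's
results on trees~\cite{zach}, and quantifier elimination is due to Baaz and
Preining~\cite{BP}.

Here we determine exactly how far the axiomatization theorem of~\cite{BCZ}
extends. We regard order types of compact sets of reals as words, which are
multiplied by gluing them end to end. A word is \emph{regular} if it is
built from finite ones by products, upward and downward
$\omega$-repetition, and dense shuffles. Our main result
(Theorem~\ref{main}) is that $\G_V$ is finitely axiomatizable over $\QG$ if
and only if $V$ is \emph{ultimately periodic}. Roughly, this means that the
initial segments of $V$ follow the pattern $uvvv\cdots$, continued
transfinitely, with $u$ and $v$ regular. Examples are the three sets above,
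the Cantor set, finite unions of intervals, and all well-ordered sets. Each
of these logics is PSPACE-complete; for $V_\uparrow$ this sharpens the
decidability theorem of~\cite{BCZ} to an optimal bound.

We also axiomatize and decide the intersection of \emph{all} logics $\G_V$
(Theorems~\ref{complete} and~\ref{decide}). For an arbitrary $V$, the
decision problem for $\G_V$ is equivalent to that for the first-order theory
of the initial segments of $V$ (Corollary~\ref{transfer}). Every Turing
degree occurs, and there are recursively axiomatizable logics $\G_V$ which
are undecidable (Theorem~\ref{degrees}).

We do not extend quantifier elimination; our tools come from the model
theory of linear orders. Regular words are a compact variant of the orders
of L\"auchli and Leonard~\cite{LL}. Lemma~\ref{approx} is their condensation
argument, in the form developed for the reals by Burgess and
Gurevich~\cite{BG} and Doets~\cite{doets}, and our axiom (Sep) is modeled on
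Reynolds's temporal axiom of that name~\cite{reynolds}.
Section~\ref{sec:nf} is related to the study of finitely axiomatizable
orders in \cite[Ch.~13]{rosenstein} and of countable regular words
in~\cite{BE}.

\section{G\"odel Logics}

\paragraph{Syntax.}
Formulas are built from propositional variables, $\bot$ and $\top$ by
$\land$, $\lor$, $\impl$, $(\forall p)$ and $(\exists p)$. We write $\neg A$
for $A\impl\bot$, and ${\circ}A$ for $(\forall p)((p\impl A)\lor p)$ with
$p$ new.

\paragraph{Semantics.}
A \emph{chain} is a linear order with a least element $0$ and a greatest
element $1$; it is \emph{trivial} if $0=1$. Given values for the variables,
the value $\val A$ is computed by reading $\bot,\top,\land,\lor$ as
$0,1,\min,\max$, and $\forall,\exists$ as infimum and supremum over the
chain. The value of $A\impl B$ is $1$ if $\val A\le\val B$, and $\val B$
otherwise. A chain is \emph{safe} if all the required infima and suprema
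exist. Thus $\val{{\circ}A}$ is the immediate successor of $\val A$ if there
is one, and $\val A$ otherwise. For a safe chain $M$, let $\G_M$ be the set
of \emph{valid} formulas, those whose value is always~$1$. It is determined
by its closed members. A \emph{truth-value set} is a closed set $V$ with
$\{0,1\}\subseteq V\subseteq[0,1]$.

\paragraph{Words.}
We identify isomorphic chains. \emph{Intervals} are always of the form
$[x,y]$, and are also called \emph{factors}. \emph{Prefixes} and
\emph{suffixes} are the intervals $[0,x]$ and $[x,1]$, and $\Pref(M)$ is the
class of prefixes of $M$. The prefix $[0,x]$ is \emph{proper} if $x<1$. It
is \emph{visible} if it is proper or $x$ has an immediate predecessor.

A \emph{word} is the order type of a nonempty compact set of reals. The
one-element word is $\eps$, and the two-element word is $\jj$. The following
operations on chains take words to words.

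The product $uv$ identifies the top of $u$ with the bottom of $v$. An
infinite product $u_0u_1\cdots$ of nontrivial chains is formed likewise and
receives a new top. For $u\ne\eps$ and a countable ordinal $\alpha$, the
power $u^\alpha$ arises from the ordinal $\alpha+1$ by filling each jump
(pair of adjacent points) with a copy of $u$ having these endpoints. The
power $u^{-\omega}$ arises in the same way from $1+\omega^*$. All powers of
$\eps$ are~$\eps$.

Finally, let $F$ be a finite set of nontrivial words, and
$F_\eps=F\cup\{\eps\}$. Choose disjoint countable dense sets
$Q_f\subseteq(0,1)$ for $f\in F$, and in $[0,1]$ replace each point of $Q_f$
by a copy of $f$. The result is the \emph{shuffle} $\sigma(F)$. Its
\emph{blocks} are these copies and the remaining single points.

\begin{definition}
The \emph{regular} words form the least class containing $\eps$ and $\jj$
and closed under $uv$, $u^\omega$, $u^{-\omega}$ and $\sigma(F)$. Let
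$K(u,v)=\bigcup_{\alpha<\omega_1}\Pref(uv^\alpha)$. A word is
\emph{ultimately periodic} if, for some regular $u$ and $v$, all its visible
prefixes belong to $K(u,v)$.
\end{definition}

For instance, $V_\uparrow=\jj^\omega$, $V_\downarrow=\jj^{-\omega}$,
$[0,1]=\sigma(\emptyset)$, and the Cantor set is $\sigma(\{\jj\})$.

\paragraph{First-Order Properties.}
\emph{Sentences} are classical first-order sentences in $\le,0,1$. We write
$\equiv$ for elementary equivalence and $\equiv_k$ for equivalence up to
quantifier rank~$k$. We use the following standard consequences of
Ehrenfeucht games and back-and-forth arguments; see
\cite[Chs.~6, 7, 13]{rosenstein}.
\begin{description}
\item[(E1)] The relation $\equiv_k$ has finitely many classes, each defined
by a sentence.
\item[(E2)] Finite and infinite products and powers respect $\equiv_k$. If
$I\equiv I'$, and all jumps of both are filled with chains elementarily
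equivalent to a fixed $t\neq\eps$, the results are elementarily equivalent.
\item[(E3)] $u^{\omega^n}\equiv_k u^{\omega^\omega}$ for $n>k$. Each
$u^\alpha$ is $k$-equivalent to some $u^\beta$ with $\beta<\omega^\omega$.
\item[(E4)] Let a chain $M$ be partitioned into intervals labeled by members
of $F_\eps$, so that the first and last are distinct singletons and every
label occurs between any two intervals. If each interval is $k$-equivalent
to its label, then $M\equiv_k\sigma(F)$. If $M$ is a word and each interval
is isomorphic to its label, then $M=\sigma(F)$.
\end{description}
For the last assertion, note that the quotient is complete, dense and
separable, and that only countably many of the intervals are nontrivial.

Let $s=\sigma(F)$. By (E4), $sfs=(sf)^\omega=(fs)^{-\omega}=s$ for
$f\in F_\eps$. An interval of $s$ which meets two blocks has the form $asb$,
with $a$ a suffix and $b$ a prefix of a block. The nontrivial prefixes of
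$s$ are exactly the words $sb$ with $b$ a prefix of a block.

\begin{lemma}\label{trunc}
Every prefix $[0,x]$ of a safe chain $M$ is safe, and a closed formula with
value $e$ in $M$ has value $\min(e,x)$ in $[0,x]$. Hence a formula is valid
in $M$ iff it is valid in all visible prefixes of $M$.
\end{lemma}

\begin{proof}
The map $y\mapsto\min(y,x)$ onto $[0,x]$ preserves the truth functions and
all existing infima and suprema, so the first claim follows by induction on
formulas. For the second, if $e<1$ then some visible prefix $[0,x]$ has
$x>e$.\qed
\end{proof}

For a formula $A$, define a first-order formula $A^*(y)$ as follows. Let
$p^*(y)$, $\bot^*(y)$, $\top^*(y)$ be $y\le p$, $y\le0$, $y\le1$. Let $*$
commute with $\land$, $\lor$, $\forall$, and put
\begin{align*}
(B\impl C)^*(y)&=(\forall x\le y)(B^*(x)\to C^*(x)),\\
((\exists p)B)^*(y)&=(\forall x<y)(\exists x'>x)(\exists p)B^*(x').
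\end{align*}
By induction, $A^*(y)$ holds in a safe chain iff $y\le\val A$. So a closed
$A$ is valid iff $A^*(1)$ is true. We call the quantifier rank of $A^*(1)$
the \emph{rank} of $A$. The translation takes polynomial time.

In the other direction we use a negative translation, with a new variable
$r$ in the role of falsity. Write first-order formulas using
$\le,\neg,\land,\forall$ only, and read $0,1$ as $\bot,\top$. Let
$\varphi\mapsto\varphi^r$ commute with $\land$ and $\forall$, and put
\[
(p\le q)^r=((p\land r)\impl q)\lor r,\qquad
(\neg\varphi)^r=\varphi^r\impl r.
\]
If $r=1$, then $\val{\varphi^r}=1$. If $r<1$, induction shows that
$\val{\varphi^r}=1$ when $\varphi$ holds in $[0,r]$, with each variable $p$
interpreted by $\min(p,r)$, and that $\val{\varphi^r}=r$ otherwise.

From a sentence $\varphi$ one can compute a sentence $\varphi_+$ such that
$M\models\varphi_+$ iff $M\jj\models\varphi$, by treating the new top
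separately at each quantifier. Put
\[
\Ax(\varphi)=(\forall r)\bigl(\varphi^r\land
(({\circ}r\impl r)\lor\varphi_+^r)\bigr).
\]
The value of ${\circ}r\impl r$ is $r$ if $r$ has an immediate successor, and
$1$ otherwise. Hence \emph{$\Ax(\varphi)$ is valid in a safe chain iff all
its visible prefixes satisfy $\varphi$.} The two translations and
Lemma~\ref{trunc} give the following.

\begin{corollary}\label{transfer}
Let $T(V)$ be the set of sentences true in all visible prefixes of $V$. Then
$\G_V$ is many-one equivalent to $T(V)$, and $\G_V\subseteq\G_W$ iff
$T(V)\subseteq T(W)$.
\end{corollary}

\section{Hilbert-style Calculi}

The calculus $\QG$ consists of intuitionistic propositional logic, the
axioms
\[
(\forall p)A(p)\impl A(C),\qquad A(C)\impl(\exists p)A(p),\qquad
(A\impl C)\lor(C\impl A),
\]
and, for $p$ not free in $B$, the axiom and rules
\[
({\forall}{\lor})\ \ (\forall p)(B\lor A)\impl(B\lor(\forall p)A),\qquad
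\frac{B\impl A}{B\impl(\forall p)A},\qquad
\frac{A\impl B}{(\exists p)A\impl B}.
\]
It is the common part of the calculi of \cite{BV} and~\cite{BCZ}, and it is
sound for safe chains.

A logic is \emph{finitely axiomatizable over} a calculus $\mathsf S$ if it
is the set of theorems of $\mathsf S+A$ for some closed formula $A$. Since
substitution is derivable, this covers extension by finitely many formulas
together with their substitution instances, such as (G1)--(G6)
of~\cite{BCZ}.

Consider two first-order statements about a subset $X$ of a chain.
\begin{description}
\item[(Ded)] $X$ has a supremum.
\item[(Sep)] If $X$ is densely ordered and has at least two elements, then
some point is a limit of $X$ both from the left and from the right.
\end{description}
Extend the translation $\varphi^r$ by letting $X(p)^r$ be
$A(p\land r)\impl r$. The calculus $\QR$ results from $\QG$ by adding the
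schemata $(\mathrm{Ded})^r$ and $(\mathrm{Sep})^r$, where $A$ is any
formula, possibly with $r$ and other variables free.

\begin{proposition}\label{sound}
(Ded) and (Sep) hold for every subset of a word, and $\QR$ is sound for
every word.
\end{proposition}

\begin{proof}
Only (Sep) needs comment. The set $X$ contains a copy of $\mathbb Q$. Each
irrational cut of this copy determines a real interval, from the supremum of
its lower part to the infimum of its upper part. These uncountably many
intervals have disjoint interiors, so one of them is a single point, which
is the required limit.

For $r<1$, the value of $A(p\land r)\impl r$ lies in $\{r,1\}$ and depends on
$p$ only through $\min(p,r)$. So the new axioms assert (Ded) and (Sep) for a
subset of the word $[0,r]$.\qed
\end{proof}

\begin{remark}
(Sep) cannot be omitted. In the complete chain $[0,1]\times\{0,1\}$, ordered
lexicographically, the definable set of points with an immediate successor
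violates it in every infinite prefix.
\end{remark}

The next lemma adapts the Henkin construction of \cite[Sect.~5.2]{hajek}.

\begin{lemma}\label{henkin}
Let $\Gamma\cup\{B\}$ be a set of closed formulas. If $\QG+\Gamma\nvdash B$,
then some countable safe chain validates $\Gamma$ but not $B$.
\end{lemma}

\begin{proof}
Add countably many propositional constants. Starting from $T_0=\Gamma$ and
$B_0=B$, we construct increasing sets $T_n$ of closed formulas and closed
formulas $B_n$ with $T_n\nvdash B_n$ and $\vdash B_n\impl B_{n+1}$. We treat
in turn all pairs of closed formulas and all closed universal formulas.

For a pair $C,D$, add one of $C\impl D$, $D\impl C$. By linearity and the
deduction theorem, one choice leaves $B_n$ unprovable. For
$(\forall p)C(p)$, take an unused constant $c$. If
$T_n\nvdash B_n\lor C(c)$, let this disjunction be $B_{n+1}$. Otherwise
$T_n\vdash B_n\lor(\forall p)C(p)$ by $({\forall}{\lor})$, so we may add
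$(\forall p)C(p)$.

The union $T$ proves no $B_n$, and it proves $(\forall p)C(p)$ whenever it
proves all $C(c)$. The classes $[C]$ of closed formulas modulo $T$ form a
countable chain, on which the connectives act by the G\"odel truth
functions. Applying the last property of $T$ to $E\impl C(p)$ and
$C(p)\impl E$ gives
\[
[(\forall p)C(p)]=\inf_D\,[C(D)],\qquad [(\exists p)C(p)]=\sup_D\,[C(D)].
\]
By induction on $C$, the value of $C(\bar p)$ at $[\bar D]$ exists and equals
$[C(\bar D)]$.\qed
\end{proof}

\section{Decidability}

We show that regular words suffice as countermodels for $\QR$, and that
formulas can be evaluated in them in polynomial space.

\begin{lemma}\label{approx}
Let $M$ be a chain in which (Ded) and (Sep) hold for all sets definable with
parameters. For each $k$, $M$ is $k$-equivalent to a regular word.
\end{lemma}

\begin{proof}
We may assume that $M$ is countable. Write $x\sim y$ if every interval lying
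between $x$ and $y$ is $k$-equivalent to a regular word. By (E1) and (E2),
this is a definable equivalence relation with convex classes.

Each class contains its supremum $s$. Otherwise, for any $x$ in the class,
choose $x=x_0<x_1<\cdots$ with supremum $s$. Ramsey's theorem gives
$[x,s]\equiv_k uv^\omega$ with $u,v$ regular. As this holds for all $x$ in
the class, $s$ belongs to it after all. Dually, each class contains its
infimum. Adjacent points are equivalent, so the classes are densely ordered
intervals.

Suppose there is more than one class. Choose classes $I<I'$ so that the set
$\Theta$ of $k$-types of classes strictly between them is minimal. Then
every type in $\Theta$ occurs between any two classes from $I$ to $I'$.
Apply (Sep) to the set of least points of the classes strictly between $I$
and $I'$. A two-sided limit of this set forms a class by itself, so $\Theta$
contains the type of $\eps$. Let $F$ be a set of regular representatives of
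the other types in~$\Theta$.

By (E4), an interval within $[\max I,\min I']$ either lies in one class, or
is the product of a suffix of a class, a chain $k$-equivalent to
$\sigma(F)$, and a prefix of a class. Thus $\max I\sim\min I'$, a
contradiction. So $0\sim1$.\qed
\end{proof}

\begin{theorem}\label{complete}
A formula is provable in $\QR$ iff it is valid in all truth-value sets iff
it is valid in all regular ones.
\end{theorem}

\begin{proof}
By Prop.~\ref{sound} it suffices to refute a closed unprovable $B$ in a
regular word. Lemma~\ref{henkin} gives a safe chain which validates $\QR$
and refutes $B$. For $r<1$, the prefix $[0,r]$ satisfies the hypothesis of
Lemma~\ref{approx}: for the set defined by $\psi$, use the axioms with
$A=(\neg\psi)^r$. Now $B$ fails in a visible prefix, which has the form
$[0,r]$ or $[0,r]\jj$ with $r<1$. This prefix is $k$-equivalent to a regular
word, where $k$ is the rank of $B$.\qed
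\end{proof}

\begin{lemma}\label{pspace}
Given a formula $A$ and a term denoting a regular word $w$, one can decide
in polynomial space whether $A\in\G_w$.
\end{lemma}

\begin{proof}
Assume that $A$ is closed and that $\eps$ does not occur in the term. By
recursion on the term define a countable linear order $\hat w$:
\begin{gather*}
\hat{\jj}=1,\qquad \widehat{uv}=\hat u+\hat v,\qquad
\widehat{u^\omega}=\hat u\cdot\omega,\qquad
\widehat{u^{-\omega}}=1+\hat u\cdot\omega^*,\\
\widehat{\sigma(F)}=1+\sum_{q\in\mathbb Q}(\hat f_q+1).
\end{gather*}
Here $\hat\eps$ is empty, and $q\mapsto f_q\in F_\eps$ takes each value
densely. By (E2) and (E4), $\hat w+1\equiv w$.

A point of $\hat w$ has an address consisting of a node of the term, a
natural number for each power, and a rational for each shuffle on the path
to that node. Addresses are compared at the first place where they differ.
This gives an interpretation, computable in polynomial time, of $\hat w+1$
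in the disjoint union of $(\mathbb N,<)$ and one densely colored copy of
$(\mathbb Q,<)$ for each shuffle. Translate $A^*(1)$ accordingly into a
prenex sentence, say with $l$ quantifiers.

As in~\cite{FR}, we evaluate this sentence by bounded search. For a
rational, only its color and its position among the earlier choices matter.
Two tuples of natural numbers are $l$-equivalent if they are ordered alike
and corresponding gaps, including the gap from $0$, are equal or both at
least $2^l$. So a new natural number need never exceed the previous maximum
by more than $2^l$. The search therefore uses polynomial space.\qed
\end{proof}

\begin{theorem}\label{decide}
\begin{enumerate}
\item The intersection of all logics $\G_V$ is decidable.
\item If $u,v$ are regular and $W=uv^{\omega^\omega}\ne\eps$, then $\G_W$ is
PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{complete} and Lemma~\ref{pspace}, both the intersection
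and its complement are r.e.

(2) By (E3), a closed formula of rank $k$ is valid in $W$ iff it is valid in
$uv^{\omega^{k+1}}$. This word has a term of size $O(k)$, so
Lemma~\ref{pspace} applies. For hardness, replace each atom $p$ of a
quantified Boolean formula by $\neg p$, which takes exactly the values $0$
and~$1$.\qed
\end{proof}

Arbitrary truth-value sets behave quite differently.

\begin{theorem}\label{degrees}
Every Turing degree contains a logic $\G_V$. Every r.e.\ degree contains a
recursively axiomatizable one.
\end{theorem}

\begin{proof}
Let $y_n=\sigma(\{\jj^{\omega^n}\})$ for $n\le\omega$. For
$S\subseteq\mathbb N$, let $z_S$ be the infinite product whose $n$th factor
is $y_\omega y_n$ if $n\in S$, and $y_\omega$ otherwise. By (E3) and (E4),
$y_n\equiv_k y_\omega$ for $n>k$. Hence $z_S\equiv_k z_{S\cap[0,k]}$. For
finite $S=\{n_1<\dots<n_l\}$ we have
\[
z_S=y_\omega y_{n_1}y_\omega\cdots y_{n_l}y_\omega .
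\]
Validity in this word is decidable uniformly in $S$: replace $y_\omega$ by
$y_{k+1}$ and use Lemma~\ref{pspace}. So for every $S$, the logic of $z_S$
is recursive in $S$.

Conversely, $n\in S$ iff some visible prefix of $z_S$ has a maximal
well-ordered interval of type $\omega^n+1$ which does not contain its top. A
word is well-ordered iff every point except $1$ has an immediate successor.
So this condition is expressed by a sentence computable from $n$, and $S$ is
recursive in the logic by Corollary~\ref{transfer}.

Now let $f$ be a one-one recursive enumeration of a set in a given r.e.\
degree. By Dekker~\cite{dekker}, the set
$S=\{n:f(m)>f(n)\text{ for all }m>n\}$ has the same degree. For $i\ge k$
let
\[
S_{k,i}=\{n\le k: f(m)>f(n)\text{ whenever }n<m\le i\}.
\]
Then $S\cap[0,k]$ is an initial part of $S_{k,i}$, and equals it for large
$i$. In particular $z_{S\cap[0,k]}$ is a prefix of $z_{S_{k,i}}$. So a
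closed formula of rank $k$ is valid in $z_S$ iff it is valid in
$z_{S_{k,i}}$ for some $i\ge k$. The logic of $z_S$ is thus r.e., and
recursively axiomatizable by Craig's trick.\qed
\end{proof}

\section{Properties and Normal Forms}\label{sec:nf}

The classification requires first-order definitions of regular words and of
their prefixes. We obtain them by introducing infinite words one at a time.

\begin{definition}
The finite words form a \emph{level}, with \emph{generator} $\jj$. Let $C$
be a level, and let $g\notin C$ be of the form $w^\omega$, $w^{-\omega}$ or
$\sigma(F)$, with $w\in C$ or $F\subseteq C$. Then the finite products of
members of $C\cup\{g\}$ form a level $C[g]$, whose generators are $g$ and
those of~$C$.
\end{definition}

By induction, levels are closed under products and factors, and every level
extends to one containing any given regular word. So factors of regular
words are regular. A level has finitely many generators, and each of its
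nontrivial members is a product of them.

For points of a word, write $x\sim_C y$ if the interval between them is in
$C$. This is an equivalence relation with convex classes. In a new generator
$g\notin C$, the classes are $[0,1)$ and $\{1\}$ if $g=w^\omega$; they are
$\{0\}$ and $(0,1]$ if $g=w^{-\omega}$; and they are the blocks if
$g=\sigma(F)$. Indeed, an interval meeting two of the listed sets has $g$ as
a factor.

\begin{definition}
Let $X$ be a class of nontrivial words. A point $x$ of a word is an
\emph{$X$-joint} if some interval ending at $x$ and some interval beginning
at $x$ belong to $X$. For $X=\{t\}$ we speak of $t$-joints. A word
$t\ne\eps$ is \emph{synchronizing} if, for each $n\ge1$, the only $t$-joints
of $t^n$ are the $n-1$ points at which the copies of $t$ are glued.
\end{definition}

Note that a joint of a factor is a joint of the whole word.

\begin{lemma}\label{nf}
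Every nontrivial member $w$ of a level $C$ has one of the following forms.
\begin{enumerate}
\item[(a)] $w=ab$, where $ba=t^m$ for some $m\ge1$ and some synchronizing
$t\in C$.
\item[(b)] $w=asb$, where $s=\sigma(F)$, $ba\in F_\eps$, and some level
includes $F$ but does not contain $s$.
\end{enumerate}
In case (a), $w^\omega=at^\omega$ and $w^{-\omega}=t^{-\omega}b$. In case
(b), $w^\omega=as$ and $w^{-\omega}=sb$.
\end{lemma}

\begin{proof}
The final identities follow by regrouping and (E4). If $w$ is finite, take
$t=\jj$. Otherwise $w\in D[g]\setminus D$ for consecutive stages $D$, $D[g]$
in the construction of $C$. Write $w=c_0gc_1\cdots gc_n$ with $c_i\in D$ and
$n\ge1$ minimal. Call $ba$ a \emph{rotation} of $ab$. Unless (b) holds, we
find a class $X$ such that a rotation of $w$ is a product of members of $X$,
and such that in any finite product of members of $X$ the only $X$-joints
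are the gluing points.

If $g$ is an $\omega$-power, take $X=\{cg:c\in D\}$ and the rotation
$(c_nc_0g)(c_1g)\cdots(c_{n-1}g)$. An $X$-joint is not $\sim_D$-equivalent
to any smaller point, so it cannot be interior to a factor $cg$. The case of
a $(-\omega)$-power is dual.

If $g=\sigma(F)$, take $X=\{gc:c\in D\setminus F_\eps\}$. By minimality,
$c_1,\dots,c_{n-1}\notin F_\eps$. If $c_nc_0\notin F_\eps$, use the rotation
$(gc_1)\cdots(gc_nc_0)$. If $c_nc_0\in F_\eps$ and $n=1$, we have (b). If
$c_nc_0\in F_\eps$ and $n>1$, use
\[
gc_nc_0\,gc_1\cdots gc_{n-1}=(gc_1)\cdots(gc_{n-1}).
\]
An $X$-joint is the top of a $\sim_D$-class whose type is not in $F_\eps$.
In a product of words $gc\in X$, the only such classes are the displayed
copies of the words $c$. So $X$ is as required.

Write the sequence of $X$-factors of the rotation as a repetition of a
shortest sequence $a_1,\dots,a_l$, and let $t=a_1\cdots a_l$. Let $x$ be a
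$t$-joint of $t^N$. The copy of $tt$ around $x$ is a product of $2l$ members
of $X$. Its $2l-1$ gluing points are $X$-joints, hence gluing points of the
factorization of $t^N$ into $Nl$ members of $X$. They are consecutive ones,
since a member of $X$ has no $X$-joint. If $l=1$ we are done. Otherwise the
factors of $t^N$, starting with the one before $x$, read
$a_l,a_1,\dots,a_{l-1}$. By minimality of $l$, the cyclic shifts of
$a_1,\dots,a_l$ are distinct, so $x$ separates two of the $N$ copies of~$t$.
\qed
\end{proof}

Call $w$ \emph{expanding} if $w^\omega$ is not a factor of any finite power
of $w$.

\begin{proposition}\label{basic}
\begin{enumerate}
\item Words of form (a) are expanding.
\item If $ab$ is expanding, so is $ba$.
\item If $w$ is expanding, then $w^\omega$ is synchronizing.
\item If $t$ is synchronizing, the $t$-joints of $t^\alpha$ and of
$t^{-\omega}$ are the points shared by two consecutive copies of $t$.
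\item If $t$ is synchronizing, no level contains $t^{\omega^n}$ for all
finite $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The word $w^\omega$ has infinitely many $t$-joints, while $w^n$, a
factor of $t^{m(n+1)}$, has finitely many.

(2) The word $(ab)^\omega$ is a factor of $(ba)^\omega$, and $(ba)^n$ is a
factor of $(ab)^{n+1}$.

(3) Every nontrivial interval ending at a $w^\omega$-joint has the factor
$w^\omega$. But a point interior to a copy of $w^\omega$ ends a nontrivial
prefix of some $w^n$.

(4) As $t$ has no $t$-joint, an interval of type $t$ cannot contain two
consecutive copies of $t$. So the intervals witnessing a joint lie within
finitely many consecutive copies.

(5) By (4), for $n\ge1$ the $t$-joints of any nontrivial suffix of
$t^{\omega^n}$ have order type $\omega^n$. So no two of these words end in
the same generator.\qed
\end{proof}

A class of words is \emph{definable} if it consists of the words satisfying
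some sentence. A word $w$ is \emph{isolated} if there is a sentence
$\varphi_w$ which defines $\{w\}$ and whose models, among all chains, are
elementarily equivalent to $w$. Finite unions and products of definable
classes are definable, and finite products of isolated words are isolated.

\begin{lemma}\label{powers}
Let $t$ be synchronizing and isolated. Then $\{t^\alpha:\alpha<\omega_1\}$
and $t^*=\{t^n:n<\omega\}$ are definable, and $t^\omega$ and $t^{-\omega}$
are isolated.
\end{lemma}

\begin{proof}
Express ``$t$-joint'' by means of $\varphi_t$, and let $J$ consist of $0$,
$1$, the $t$-joints and their limit points. Consider the sentence saying
that every point outside $J$ lies between two consecutive points of $J$, and
that any two consecutive points of $J$ bound a model of $\varphi_t$. By
Prop.~\ref{basic}(4) it holds in $t^\alpha$ and $t^{-\omega}$, with $J$ of
type $\alpha+1$ and $1+\omega^*$. Any model arises from the chain $J$ by
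filling all jumps with models of $\varphi_t$. If the model is a word, so is
its closed subset $J$.

It remains to add a condition on $J$. ``Every point except $1$ has an
immediate successor'' defines the well-ordered words. Together with its dual
it defines the finite words. Together with ``exactly one nonzero point,
namely $1$, has no immediate predecessor'' it isolates $\omega+1$. Dually,
$1+\omega^*$ is isolated. Now apply (E2).\qed
\end{proof}

\begin{theorem}\label{isolated}
Every regular word $w$ is isolated, and $\Pref(w)$ is definable.
\end{theorem}

\begin{proof}
We prove this for the members of each level by induction on levels, together
with the assertion that the level itself is definable. The level of finite
words is immediate. Consider $C[g]$. Since
$\Pref(uv)=\Pref(u)\cup u\Pref(v)$, the claims about members pass to
products, and only $g$ has to be treated.

Let $g=w^{\pm\omega}$ with $w\in C$. As $g\notin C$, it is not a factor of
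$w$. So $w$ has form (a), and it suffices to treat $t^{\pm\omega}$ for
synchronizing $t\in C$. This is done by Lemma~\ref{powers} and
\[
\Pref(t^\omega)=t^*\Pref(t)\cup\{t^\omega\},\qquad
\Pref(t^{-\omega})=\{\eps\}\cup t^{-\omega}\Pref(t).
\]

Let $g=\sigma(F)$. Express $\sim_C$ using the sentence defining $C$. Let
$\varphi_g$ say that $\sim_C$ is an equivalence relation whose classes form
a partition as in (E4), a class having label $f$ when it satisfies
$\varphi_f$. By (E4) this isolates $g$. Moreover
$\Pref(g)=\{\eps\}\cup\bigcup_{f\in F_\eps}g\Pref(f)$.

Finally, a word lies in $C[g]$ iff every point $x<1$ begins, and every point
$x>0$ ends, an interval which is a generator of $C[g]$. Necessity is clear.
For sufficiency, the second condition shows that the $\sim_{C[g]}$-class of
$0$ contains its supremum, and the first shows that this supremum is $1$.
As the generators are isolated, $C[g]$ is definable.\qed
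\end{proof}

\begin{corollary}\label{Kdef}
For regular $u,v$, the class $K(u,v)$ is definable.
\end{corollary}

\begin{proof}
For $v=\eps$ the class is $\Pref(u)$. For synchronizing $v$, apply
Lemma~\ref{powers} to
\[
K(u,v)=\Pref(u)\cup u\{v^\alpha:\alpha<\omega_1\}\Pref(v).
\]
Since $K(u,v)=K(u,v^\omega)$, Prop.~\ref{basic}(3) settles the cases in
which $v$ or $v^\omega$ is expanding.

Otherwise $v$ has form (b). So $v^\omega=as$ with $s=\sigma(F)$, and some
level $C$ includes $F\cup\{a\}$ and omits $s$. If $a\notin F_\eps$, then
$(as)^\omega$ has infinitely many $\sim_C$-classes not in $F_\eps$, while a
factor of $(as)^n$ has finitely many, so $v^\omega$ is expanding after all.
Hence $a\in F_\eps$. Then $(as)^2=(as)^\omega=as$, and by induction
$(as)^\alpha=as$ for $1\le\alpha<\omega_1$. Thus $K(u,v)=\Pref(uas)$.\qed
\end{proof}

We need two further lemmas about passage to a limit.

\begin{lemma}\label{closure}
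If all proper prefixes of a word $z$ are factors of a regular word $u$, then
$z$ is regular.
\end{lemma}

\begin{proof}
Call a regular $u$ \emph{good} if the claim holds for it. We need only
consider nontrivial $z$ whose top has no immediate predecessor, and we may
replace $z$ by any nontrivial suffix. Finite words are good. A product
$u_1u_2$ of good words is good: if some proper prefix $[0,x]$ is not a
factor of $u_1$, then all proper prefixes of $[x,1]$ are factors of $u_2$.

Suppose all members of a level $C$ are good. As in Theorem~\ref{isolated},
it remains to treat $t^{\pm\omega}$ for synchronizing $t\in C$, and
$\sigma(F)\notin C$ for $F\subseteq C$.

In the first case, after passing to a suffix, all proper prefixes of $z$ are
factors of finite powers of $t$. Any two $t$-joints of proper prefixes
therefore bound a finite power of $t$. If these joints have supremum $1$,
then $z$ has the suffix $t^\omega$. Otherwise $z$ has a nontrivial suffix
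whose proper prefixes have no $t$-joints. They are factors of $t^3$, which
is good.

In the second case, suppose that all proper prefixes of some nontrivial
suffix lie in $C$. Then they are factors of blocks, hence of the product of
the members of $F$, which is good. Otherwise $\{1\}$ is a $\sim_C$-class and
every other class is bounded below $1$. Embedding proper prefixes into
$\sigma(F)$ shows that the classes are intervals, that all but the first are
in $F_\eps$, and that every member of $F_\eps$ occurs between any two of
them. By (E4), the suffix starting at the top of the first class is
$\sigma(F)$.\qed
\end{proof}

\begin{lemma}\label{limit}
If $v$ is regular and every finite power of $v$ is a prefix of a word $y$,
then so is $v^\omega$.
\end{lemma}

\begin{proof}
If $v$ is trivial or has form (b), then $v^\omega$ is a prefix of $v$. So
let $v=ab$ and $ba=t^m$ as in (a). Choose $x_n$ with $[0,x_n]=v^n$, and let
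$J$ be the set of points which are $t$-joints of some $[0,x_n]$. Since
$v^n=at^{m(n-1)}b$, the set $J$ is infinite and contains a point $d$ with
$[0,d]=at$.

Any two points of $J$ are joints of a common $[0,x_n]$, which is a factor of
a finite power of $t$. So they bound a finite power of $t$. It follows that,
for $x\in J$, all points of $J$ below $x$, except possibly a least one, are
$t$-joints of $[0,x]$. There are only finitely many of these. Hence $J$ has
order type $\omega$, and $[0,\sup J]=at\,t^\omega=v^\omega$.\qed
\end{proof}

\section{Finite Axiomatizability}

We first axiomatize the logics of the words $uv^{\omega^\omega}$, and then
show that no other logic $\G_V$ is finitely axiomatizable. The case $v=\eps$
covers the regular words. The following lemma lets us work in $\QG$, without
(Ded) and (Sep).

\begin{lemma}\label{induction}
Let $M$ be a countable safe chain in which every point $x<1$ begins an
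interval elementarily equivalent to a nontrivial word. For each $k$, $M$ is
$k$-equivalent to a word.
\end{lemma}

\begin{proof}
By (E1), there is a sentence $\gamma$ saying that all intervals are
$k$-equivalent to words. It holds in all words, and it is preserved by
finite and infinite products. Let $s$ be the value of $(\forall r)\gamma^r$
in $M$. This is the infimum of the points $r<1$ for which $[0,r]$ does not
satisfy $\gamma$.

If $s>0$, then $[0,s]$ is either $[0,r]\jj$ with $r<s$ or, by countability,
an infinite product of intervals ending below $s$. So in all cases
$[0,s]\models\gamma$. If $s<1$, the hypothesis gives $y>s$ with
$[s,y]\models\gamma$. Then all prefixes of $[0,y]$ satisfy $\gamma$, whence
$s\ge y$, a contradiction. So $M\models\gamma$.\qed
\end{proof}

For $W=uv^{\omega^\omega}$, (E3) shows that each member of $K(u,v)$ is, for
every $k$, $k$-equivalent to a prefix of $W$. Consequently
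\begin{equation}\label{Kvalid}
\G_W\subseteq\G_w\qquad\text{for all }w\in K(u,v).
\end{equation}

\begin{proposition}\label{suff}
If $u,v$ are regular and $W=uv^{\omega^\omega}$, then $\G_W$ is finitely
axiomatizable over $\QG$.
\end{proposition}

\begin{proof}
Let $\kappa$ define $K(u,v)$, and fix a level containing $u$ and $v$. Let
$\lambda$ say that every point $x<1$ begins an interval satisfying
$\varphi_g$ for some generator $g$ of this level. All members of $K(u,v)$
satisfy $\lambda$, since in them each $x<1$ begins a nontrivial factor of
$u$ or $v$. So $A=\Ax(\kappa\land\lambda)$ is valid in $W$.

Suppose $B$ is closed and $\QG+A\nvdash B$. By Lemma~\ref{henkin}, some
countable safe chain validates $A$ and refutes $B$. It has a visible prefix
$M$ refuting $B$, and $M\models\kappa\land\lambda$. By
Lemma~\ref{induction}, some word $w$ satisfies $\kappa\land\neg B^*(1)$.
Then $w\in K(u,v)$, and $B\notin\G_W$ by~(\ref{Kvalid}).\qed
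\end{proof}

\begin{proposition}\label{nec}
Let $z$ be a nontrivial word. If $\G_z$ is finitely axiomatizable over
$\QR$, then it is the logic of a word $uv^{\omega^\omega}$ with $u,v$
regular.
\end{proposition}

\begin{proof}
We may assume that $\G_z$ is not the logic of a regular word. Let $A$ be the
axiom, $k$ its rank, and $L$ the class of words validating $A$. This class
is closed under prefixes and $\equiv_k$. By soundness, $\G_z\subseteq\G_w$
for all $w\in L$. Corollary~\ref{transfer} and Theorem~\ref{isolated}
therefore give:
\begin{quote}
$(*)$\quad Every regular visible prefix of a member of $L$ is a prefix of
$z$.
\end{quote}

Let $E$ be the set of values below $1$ taken in $z$ by closed formulas. A
regular prefix $[0,x]$ of $z$ validates some closed formula outside $\G_z$,
so $x\le e$ for some $e\in E$. Conversely, let $e=\val B\in E$. By
Lemma~\ref{approx}, some regular member of $L$ refutes $B$, and so does one
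of its visible prefixes. By $(*)$ and Lemma~\ref{trunc}, $z$ has a regular
prefix $[0,x]$ with $x>e$. Thus $E$ has no greatest element, and $[0,e]$ is
regular for all $e\in E$.

Choose $e_0<e_1<\cdots$ cofinal in $E$. By Ramsey's theorem we may assume
that all $[e_i,e_j]$ with $i<j$ are $k$-equivalent. Put $u=[0,e_0]$,
$y_n=[e_0,e_n]$ and $v=y_1$. Comparison with the prefix $[0,\sup_n e_n]$
shows that
\begin{equation}\label{pump}
uh^\omega\in L\qquad\text{for every nontrivial word }h\equiv_k v.
\end{equation}

\smallskip
(1) \emph{For all large $n$, $v^\omega$ is a prefix of $y_n$.}
By (\ref{pump}) and $(*)$, each $uv^m$ with $m\ge1$ is a prefix of $z$. Let
$B$ be closed with value $e_0$ in $z$. By Lemma~\ref{trunc}, the value of
$B$ in $uv$, and hence in $uv^m$, is the top of $u$. So any isomorphism of
$uv^m$ onto a prefix of $z$ takes the top of $u$ to $e_0$. Thus all $v^m$
are prefixes of $[e_0,1]$, and Lemma~\ref{limit} gives $x$ with
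$[e_0,x]=v^\omega$. As $[0,x]$ is regular, $x\le e_n$ for large~$n$.

\smallskip
(2) \emph{Infinitely many $y_n$ are expanding.}
Suppose not. Then from some index on, $y_n=a_ns_nb_n$ has form (b), with a
level $C_n$ containing $a_n$ but not the shuffle $s_n$. We consider only
these indices. Let $x_n$ be the point of $z$ at which this copy of $s_n$
begins.

Every nontrivial prefix of $s_n$ has the prefix $s_nb_n$. So there are
points $x>x_n$, arbitrarily close to $x_n$, with $[0,x]$ isomorphic to
$[0,e_n]$. A closed formula with value $e_{n-1}$ fails in all these
prefixes, whence $e_{n-1}\le x_n$. Thus $y_{n-1}$ is a prefix of $a_n$, and
$s_m\in C_n$ for $m<n$. But no nontrivial prefix of $s_n$ lies in $C_n$.
Hence no two of the $s_n$ have a common nontrivial prefix.

Choose an infinite set $N$ of indices for which the $s_n$ are
$k$-equivalent. Fix $l\in N$ and put $c=[0,x_l]$. Since $cs_l\in L$, we have
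$cs_n\in L$ for all $n\in N$. As $cs_n=cs_ns_n$, each of these words is a
prefix of $z$ by $(*)$. Let $C$ be a level containing $c$. Each generator of
$C$ is a prefix of at most one $s_n$, so there are distinct $m,n\in N$ with
$s_m,s_n\notin C$. In a prefix of $z$ of type $cs_m$ or $cs_n$, the factor
$c$ ends at the greatest $x$ with $[0,x]\in C$. So copies of $s_m$ and $s_n$
begin at the same point of $z$. They then have a common nontrivial prefix, a
contradiction.

\smallskip
(3) \emph{Construction of the word.}
By (1) and (2), some $y_n$ is expanding and equals $v^\omega d$ with $d$
regular. Put $t=dv^\omega$. By Prop.~\ref{basic}(2), (3) and (5), no level
contains all $t^{\omega^m}$.

Define $h_0=v$ and $h_{m+1}=h_m^\omega d$. Since $v^\omega d=y_n\equiv_k v$,
induction gives $h_m\equiv_k v$ for all $m$. Also
$h_m^\omega=v^\omega t^{\omega^m}$ for $m\ge1$, because
\[
(v^\omega d)^\omega=v^\omega t^\omega,\qquad
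(v^\omega t^{\omega^m}d)^\omega=v^\omega(t^{\omega^m}t)^\omega
=v^\omega t^{\omega^{m+1}}.
\]
By (\ref{pump}), all the words $w_m=uv^\omega t^{\omega^m}$ with $m\geq1$
lie in $L$. By Lemma~\ref{trunc}, so does
$W=(uv^\omega)t^{\omega^\omega}$. Hence $\G_z\subseteq\G_W$.

By $(*)$, each $w_m$ is a prefix of $z$. Let $e=\val B\in E$. The regular
word $[0,e]$ lies in a level, so some $w_m$ is not a prefix of it. This
$w_m$ ends above $e$ in $z$ and therefore refutes $B$. Then $W$ refutes $B$
as well. So $\G_W=\G_z$.\qed
\end{proof}

\begin{theorem}\label{main}
For a truth-value set $V$ the following are equivalent.
\begin{enumerate}
\item $\G_V$ is finitely axiomatizable over $\QG$.
\item $\G_V$ is finitely axiomatizable over $\QR$, that is, over the
intersection of all quantified propositional G\"odel logics.
\item $\G_V$ is the logic of $uv^{\omega^\omega}$ for some regular words $u$
and $v$.
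\item $V$ is ultimately periodic.
\end{enumerate}
If these conditions hold, $\G_V$ is PSPACE-complete.
\end{theorem}

\begin{proof}
By soundness of $\QR$, (1) implies (2). By Prop.~\ref{nec}, (2) implies (3),
and by Prop.~\ref{suff}, (3) implies (1). If (3) holds, then all visible
prefixes of $V$ lie in $K(u,v)$ by Corollaries~\ref{transfer}
and~\ref{Kdef}, which is (4).

Assume (4), with witnesses $u,v$, and let $W=uv^{\omega^\omega}$. If all
visible prefixes of $V$ are prefixes of a single $uv^{\omega^n}$ with $n$
finite, then $V$ is regular by Lemma~\ref{closure}, and (3) holds with $V$
and $\eps$ in place of $u$ and $v$. Otherwise every $uv^{\omega^n}$ is a
prefix of $V$, so $\G_V\subseteq\G_W$ by Lemma~\ref{trunc}. The reverse
inclusion follows from (\ref{Kvalid}) and Lemma~\ref{trunc}.

The last assertion is Theorem~\ref{decide}(2).\qed
\end{proof}

\begin{corollary}
For the logics $\G_V$, finite axiomatizability implies decidability, which
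implies recursive axiomatizability. Neither implication can be reversed.
\end{corollary}

\begin{proof}
By Theorems~\ref{main} and~\ref{degrees}, it remains to find a decidable
logic which is not finitely axiomatizable. The word
$z_\emptyset=\sigma(\{\jj^{\omega^\omega}\})$ from the proof of
Theorem~\ref{degrees} has a decidable logic. By Prop.~\ref{basic}(5), none
of its nontrivial prefixes is regular, so it is not ultimately
periodic.\qed
\end{proof}

\end{document}
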